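\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[top=25mm,bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Derrida--Retaux conjecture\\ for the exactly solvable continuous-time model}
\author{Claude}
\date{Autonomous unpublished manuscript}

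\begin{document}

\maketitle

\begin{abstract}
Hu, Mallein and Pain found the exact rate at which the free energy of their solvable Derrida--Retaux model vanishes at the depinning transition. Their theorem has three regimes. We give a short, self-contained proof which treats them together. Up to an elementary term, minus the logarithm of the free energy is the Stieltjes transform of a fixed density, evaluated at the distance to criticality. The three regimes are read off from the first two terms of this density at zero. As a complement, we give brief proofs of their theorems on the unpinned phase, on the constructions of the model and on the critical tree.
\end{abstract}

\section{Introduction}

A pinning model describes a polymer attracted to a disordered line, and one wishes to know how its free energy vanishes when the polymer detaches, see Giacomin \cite{G07}. Derrida and Retaux \cite{DR14} proposed to examine this question on the recursion
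\[
X_{n+1}\overset{(d)}{=}(X_n+\widetilde X_n-1)_+ ,
\]
where $\widetilde X_n$ is an independent copy of $X_n$. Its integer-valued case goes back to Collet, Eckmann, Glaser and Martin \cite{CEGM84}. Derrida and Retaux conjectured that the free energy $\lim_n 2^{-n}\E[X_n]$ behaves like $\exp(-(C+o(1))\eps^{-1/2})$ at distance $\eps$ from the critical point. The exponent $1/2$ was established under a moment condition by Chen et al.\ \cite{CDDHLS}. For solvable recursions on geometric Galton--Watson trees, the conjecture was proved by Alsmeyer, Hu and Mallein \cite{AHM} and again by Lyu \cite{Lyu}, whose introduction also reports on recent progress in the integer-valued case.

These results describe the logarithm of the free energy. In continuous time, Hu, Mallein and Pain \cite{HMP} had obtained an equivalent of the free energy itself. The purpose of this article is to give a simpler proof of their theorem.

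\paragraph*{Notation}
We write $\R_+=[0,\infty)$, $\langle\mu,f\rangle=\int f\,\diff\mu$, and $\mu(x,\infty)$ for the mass given by $\mu$ to $(x,\infty)$. The relation $a\sim b$ means that $a/b\to1$.

\subsection{The continuous-time model and its free energy}

\begin{definition}[Derrida--Retaux model, \cite{HMP}]
A \emph{DR model} is a weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures on $\R_+$ such that, for every $t\geq 0$ and every bounded $\mathcal C^1$ function $f$ with bounded derivative,\footnote{Allowing $\mu_t$ to be a law on $\R$ for $t>0$ changes nothing. The function $f(x)=x_-^2/(1+x_-^2)$ satisfies $f(x+y)\le4f(x)+4f(y)$, so \eqref{eq:weak} and Gronwall's lemma give $\langle\mu_t,f\rangle=0$.}
\begin{equation}\label{eq:weak}
\langle\mu_t,f\rangle=\langle\mu_0,f\rangle+\int_0^t\Big(\langle\mu_s*\mu_s-\mu_s,f\rangle-\langle\mu_s,f'\1_{(0,\infty)}\rangle\Big)\diff s .
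\end{equation}
\end{definition}

The solvable model is started from
\begin{equation}\label{eq:init}
\mu_0=p\,\delta_0+(1-p)\lambda\e^{-\lambda x}\1_{\{x>0\}}\diff x,\qquad p\in[0,1],\ \lambda>0 .
\end{equation}
Its \emph{free energy} and its critical parameter are
\[
F_\infty(p,\lambda)\coloneqq\lim_{t\to\infty}\e^{-t}\int x\,\mu_t(\diff x),
\qquad
p_c\coloneqq\begin{cases}\lambda-\lambda\log\lambda&\text{if }\lambda>1,\\ 1&\text{if }\lambda\le1.\end{cases}
\]
Here is the main theorem.

\begin{theorem}[{\cite[Theorem 1.10]{HMP}}]\label{thm:main}
There is a unique DR model started from \eqref{eq:init}. Its free energy exists, and is positive if and only if $p<p_c$. For each $\lambda\in(0,\e)$ there is a constant $C>0$ such that the following holds as $p\uparrow p_c$.
\begin{enumerate}
\item[(i)] If $\lambda\in(1,\e)$, then $F_\infty(p,\lambda)\sim C\exp\big(-\pi\sqrt{2\lambda}\,(p_c-p)^{-1/2}\big)$.
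\item[(ii)] If $\lambda=1$, then $F_\infty(p,\lambda)\sim C(1-p)^{2/3}\exp\big(-\frac{\pi}{\sqrt2}(1-p)^{-1/2}\big)$.
\item[(iii)] If $\lambda\in(0,1)$, then $F_\infty(p,\lambda)\sim C(1-p)^{1/(1-\lambda)}$.
\end{enumerate}
\end{theorem}

The proof in \cite{HMP}, the only one we know of, reduces the model to a planar differential system, determines its phase diagram, and expresses $\log F_\infty$ as an integral by means of a conserved quantity. For $\lambda\ge1$, the integrand is then compared with a rational function with cubic denominator. The three roots of this cubic are expanded near $p_c$, and a partial fraction decomposition is integrated. The case $\lambda<1$ requires another comparison. Both comparison functions depend on $p$, so their errors must be dominated uniformly near a singularity.

We keep the differential system and its conserved quantity, which are due to \cite{HMP}, and derive them below in a few lines. The simplification comes from a different formula for the free energy:
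\begin{equation}\label{eq:stieltjes}
F_\infty(p,\lambda)=\frac{1-p}{\lambda}\exp\left(-\int_0^\infty\frac{g(z)}{z+\eps}\,\diff z\right),
\qquad \eps\coloneqq\frac{p_c-p}{\lambda}>0,
\end{equation}
where \emph{$g$ does not depend on $p$}. The function $g$ is the density of the image of Lebesgue measure on $[-\log\lambda,\infty)$ under $u\mapsto\e^u-u$, shifted so that its minimum on this half-line is zero. Cases (i), (ii) and (iii) are the three ways in which the minimum can be attained: in the interior, at the endpoint with zero slope, or at the endpoint with positive slope. A two-term Taylor expansion then gives all the exponents, and a formula for $C$. There are no roots to locate and no uniform estimates to prove.

The remaining ingredients are known. Uniqueness by Gronwall's lemma from an integrated form of \eqref{eq:weak} is the argument of Li and Zhang \cite{LZ}, who use a Wasserstein distance. Writing the conserved quantity as ``mean minus potential'' parallels the discrete energy of \cite{Lyu}. Subtracting the singular terms from a Stieltjes transform is a classical device.

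\subsection{Further results on the model}

The introduction of \cite{HMP} states three other theorems. They play no part in our proof of Theorem~\ref{thm:main}, but the same computations give short proofs of them, which we include. The first describes the unpinned phase.

\begin{theorem}[{\cite[Theorem 1.9]{HMP}}]\label{thm:unpinned}
Let $\mu_0$ be given by \eqref{eq:init} with $p_c\le p<1$, and let $t\to\infty$.
\begin{enumerate}
\item[(i)] If $p>p_c$, then $\int x\,\mu_t(\diff x)\sim C\e^{-(\lambda_\infty-1)t}$ for some $C>0$, where $\lambda_\infty$ is the root in $(1,\infty)$ of $1/x+\log x=p/\lambda+\log\lambda$.
\item[(ii)] If $p=p_c$, then $\int x\,\mu_t(\diff x)\sim2/t^2$, and $\mu_t$ conditioned on $(0,\infty)$ converges to the standard exponential law.
\end{enumerate}
\end{theorem}

The second concerns two constructions from an arbitrary law $\mu_0$ on $\R_+$. Take a Yule tree of rate $1$ and height $t$, and put independent amounts of paint with law $\mu_0$ on its leaves. The paint moves towards the root. Its amount decreases at unit speed as long as it is positive, and amounts add up at branch points. Let $Y_t$ be the amount that reaches the root. Alternatively, let $\Pi$ be a Poisson measure on $\R_+\times(0,1)$ with Lebesgue intensity, independent of $X_0$ with law $\mu_0$, and consider the equation
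\begin{equation}\label{eq:sde}
X_t=X_0-\int_0^t\1_{\{X_s>0\}}\diff s+\int_{(0,t]\times(0,1)}Q_s(v)\,\Pi(\diff s,\diff v),
\end{equation}
where $Q_s$ is the right-continuous quantile function of the law of $X_s$.

\begin{theorem}[{\cite[Theorem 1.8]{HMP}}]\label{thm:constructions}
Equation \eqref{eq:sde} has a unique strong solution, and $X_t$ has the law of $Y_t$. These laws form the unique DR model started from $\mu_0$.
\end{theorem}

On $\{Y_t>0\}$, the \emph{red tree} is the connected component of the root in the set of points where the amount of paint is positive. We view it as a system of particles indexed by the height in $[0,t]$. The mass of a particle is its amount of paint, and a particle splits at a branch point when both branches are red. Let $N_t$ be the number of red leaves.

\begin{theorem}[{\cite[Theorem 1.11]{HMP}}]\label{thm:red}
Let $\mu_0$ be given by \eqref{eq:init} with $p=p_c<1$. Condition on $Y_t>0$ and let $t\to\infty$.
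\begin{enumerate}
\item[(i)] With heights and masses divided by $t$, the red tree converges in law, on $[0,1-\eta]$ for every $\eta\in(0,1)$, to the following system. It starts with one particle of mass $0$. Masses grow at unit speed and, independently of the others, a particle of mass $y$ at time $s$ splits at rate $2y/(1-s)^2$ into two, its mass being divided uniformly.
\item[(ii)] For some $C>0$, $N_t/t^2$ converges in law to $C\int_0^1R_s^2\,\diff s$, where $R$ is a $4$-dimensional Bessel bridge from $0$ to $0$.
\end{enumerate}
\end{theorem}

Convergence in (i) means joint convergence of the splitting times and masses. The description of the red tree and the equation for the Laplace transform of $N_t$ that we use are those of \cite{HMP}. We replace their comparison arguments for this equation by one almost conserved quantity.

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main} and can be read alone. Theorems~\ref{thm:unpinned} and~\ref{thm:constructions} are proved in Section~\ref{sec:complements}, and Theorem~\ref{thm:red} in Section~\ref{sec:red}.

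\section{The free energy of the solvable model}\label{sec:main}

In this section, we first identify the model started from \eqref{eq:init}. We then compute its free energy and let $p\uparrow p_c$.

\subsection{Uniqueness and exponential solutions}

\begin{lemma}\label{lem:unique}
Every DR model satisfies, for $t,x\ge0$,
\begin{equation}\label{eq:mild}
\mu_t(x,\infty)=\e^{-t}\mu_0(x+t,\infty)+\int_0^t\e^{s-t}(\mu_s*\mu_s)(x+t-s,\infty)\,\diff s .
\end{equation}
Given $\mu_0$, at most one measurable family of laws on $\R_+$ satisfies \eqref{eq:mild}.
\end{lemma}

\begin{proof}
Let $f$ be $\mathcal C^1$, with $f(0)=0$ and $f'$ compactly supported in $(0,\infty)$. For $a\ge0$, put $f_a=f(\cdot-a)$ and $G(a,s)=\langle\mu_s,f_a\rangle$. As $f_a'(0)=0$, equation \eqref{eq:weak} reads
\[
\partial_sG=\partial_aG-G+\langle\mu_s*\mu_s,f_a\rangle,
\]
and $G$ is $\mathcal C^1$ by weak continuity. Hence $s\mapsto\e^{s-t}G(t-s,s)$ has derivative $\e^{s-t}\langle\mu_s*\mu_s,f_{t-s}\rangle$. Integrating over $[0,t]$ and letting $f$ increase to $\1_{(x,\infty)}$ gives \eqref{eq:mild}.

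For two solutions of \eqref{eq:mild}, let $d(t)\le1$ be the uniform distance between their tail functions at time $t$. Convolution with a probability measure does not increase this distance. So $d(t)\le2\int_0^td(s)\,\diff s$, and $d=0$ by Gronwall's lemma.
\end{proof}

If $p=1$, the model is therefore constant, equal to $\delta_0$, and $F_\infty=0$. From now on $p<1$. Let $(q_t,\lambda_t)$ solve
\begin{equation}\label{eq:ode}
q_t'=q_t(1-q_t-\lambda_t),\qquad\lambda_t'=-q_t\lambda_t,\qquad(q_0,\lambda_0)=(1-p,\lambda).
\end{equation}
Neither coordinate can vanish, $\lambda_t$ decreases, and $q_t'<0$ whenever $q_t=1$. The solution thus stays in $(0,1]\times(0,\lambda]$ and exists for all $t\ge0$.

\begin{lemma}\label{lem:exp}
The DR model started from \eqref{eq:init} is given by $\mu_t(x,\infty)=q_t\e^{-\lambda_tx}$, $x\ge0$.
\end{lemma}

\begin{proof}
Let $\mu_t$ be the law on $\R_+$ with tail $T_t(x)=q_t\e^{-\lambda_tx}$. By \eqref{eq:ode},
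\[
(\mu_t*\mu_t-\mu_t)(x,\infty)=\int_{[0,x]}T_t(x-y)\,\mu_t(\diff y)=(1-q_t+q_t\lambda_tx)\,T_t(x)=(\partial_t-\partial_x)T_t(x).
\]
Multiply by $f'(x)$ and integrate over $x>0$. Since $\langle\nu,f\rangle=f(0)+\int_0^\infty f'(x)\nu(x,\infty)\,\diff x$ for any law $\nu$ on $\R_+$, and since $-\partial_xT_t$ is the density of $\mu_t$ on $(0,\infty)$, we obtain \eqref{eq:weak}. Lemma~\ref{lem:unique} gives uniqueness.
\end{proof}

\subsection{A formula for the free energy}

Let $m_t\coloneqq q_t/\lambda_t$ be the mean of $\mu_t$, and set
\[
u_t\coloneqq-\log\lambda_t,\qquad\varphi(u)\coloneqq\e^u-1-u,\qquad V(u)\coloneqq\varphi(u)-\min_{[u_0,\infty)}\varphi .
\]
Note that $u_0$ and $V$ depend only on $\lambda$. Recall that $\eps=(p_c-p)/\lambda$.

\begin{proposition}\label{prop:formula}
If $\eps\le0$, then $F_\infty(p,\lambda)=0$. If $\eps>0$, then
\begin{equation}\label{eq:formula}
F_\infty(p,\lambda)=\frac{1-p}{\lambda}\exp\left(-\int_{u_0}^\infty\frac{\diff u}{V(u)+\eps}\right)>0 .
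\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:ode},
\begin{equation}\label{eq:mu}
m_t'=(1-\lambda_t)m_t,\qquad u_t'=\lambda_tm_t .
\end{equation}
Thus $m_t'=\varphi'(u_t)u_t'$, and $m_t-V(u_t)$ is constant. We have $V(u_0)=0$ if $\lambda\le1$, and $V(u_0)=1/\lambda-1+\log\lambda$ if $\lambda>1$. In both cases $m_0-V(u_0)=\eps$, so that
\begin{equation}\label{eq:energy}
m_t=V(u_t)+\eps .
\end{equation}
Using the two equations of \eqref{eq:mu} in turn, we get
\[
\e^{-t}m_t=m_0\exp\left(-\int_0^t\lambda_s\,\diff s\right)=m_0\exp\left(-\int_{u_0}^{u_t}\frac{\diff u}{V(u)+\eps}\right).
\]
If $\eps>0$, then $(\e^{u_t})'=m_t\ge\eps$, so $u_t\to\infty$. This gives \eqref{eq:formula}, the integral being finite because $V$ grows exponentially. If $\eps\le0$, then $\lambda>1$, so $u_0<0$ and $V(0)=0$. As $m_t>0$, \eqref{eq:energy} prevents $u_t$ from reaching $0$. Hence $\lambda_t>1$ for all $t$, and $\e^{-t}m_t\to0$.
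\end{proof}

The function $V$ has at most two intervals of monotonicity in $[u_0,\infty)$. The substitution $z=V(u)$ on each of them turns \eqref{eq:formula} into \eqref{eq:stieltjes}, with
\begin{equation}\label{eq:g}
g(z)\coloneqq\sum_{u>u_0\,:\,V(u)=z}\frac1{|\e^u-1|},\qquad z>0 .
\end{equation}

\subsection{Proof of the Derrida--Retaux conjecture}

It remains to relate the behavior of a Stieltjes transform at zero to that of its density.

\begin{lemma}\label{lem:stieltjes}
Let $g\ge0$ satisfy $\int_\eta^\infty g(z)\,\diff z/z<\infty$ for every $\eta>0$, and
\begin{equation}\label{eq:alphabeta}
g(z)=\alpha z^{-1/2}+\beta+O(z^{1/2})\qquad\text{as }z\downarrow0 .
\end{equation}
Then there is $c\in\R$ such that, as $\eps\downarrow0$,
\[
\int_0^\infty\frac{g(z)}{z+\eps}\,\diff z=\frac{\pi\alpha}{\sqrt\eps}-\beta\log\eps+c+o(1).
\]
\end{lemma}

\begin{proof}
Write $g(z)=\alpha z^{-1/2}+\beta\1_{\{z<1\}}+r(z)$. The first two terms contribute exactly $\pi\alpha/\sqrt\eps$ and $\beta\log(1+1/\eps)$. Since $r(z)/z$ is integrable on $(0,\infty)$, the contribution of the third tends to $c\coloneqq\int_0^\infty r(z)\,\diff z/z$ by dominated convergence.
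\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two assertions are Lemma~\ref{lem:exp} and Proposition~\ref{prop:formula}. The function $g$ in \eqref{eq:g} satisfies $\int_\eta^\infty g(z)\,\diff z/z=\int_{\{u>u_0:V(u)>\eta\}}\diff u/V(u)<\infty$, so we only have to find its expansion \eqref{eq:alphabeta}.

If $\lambda<1$, then $u_0>0$ and the equation $V(u)=z$ has a single solution in $(u_0,\infty)$, namely $u=u_0+O(z)$. Hence $g(z)=\lambda/(1-\lambda)+O(z)$.

If $\lambda\ge1$, then $V=\varphi$ and, as $u\to0$,
\[
\frac1{|\e^u-1|}=\frac{1-u/2+O(u^2)}{|u|},\qquad\frac1{\sqrt{2\varphi(u)}}=\frac{1-u/6+O(u^2)}{|u|}.
\]
Subtracting, we see that a solution of $\varphi(u)=z$ contributes $(2z)^{-1/2}-\frac13\operatorname{sgn}(u)+O(z^{1/2})$ to $g(z)$. For small $z$, both solutions are counted if $\lambda>1$, and only the positive one if $\lambda=1$. Therefore
\[
(\alpha,\beta)=\begin{cases}(\sqrt2,\ 0)&\text{if }\lambda>1,\\ (1/\sqrt2,\ -1/3)&\text{if }\lambda=1,\\ (0,\ \lambda/(1-\lambda))&\text{if }\lambda<1 .\end{cases}
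\]
By \eqref{eq:stieltjes} and Lemma~\ref{lem:stieltjes},
\[
F_\infty(p,\lambda)\sim\e^{-c}\,\frac{1-p}{\lambda}\,\eps^{\beta}\exp\left(-\frac{\pi\alpha}{\sqrt\eps}\right),\qquad\eps=\frac{p_c-p}\lambda\downarrow0 .
\]
The factor $(1-p)/\lambda$ has a positive limit if $\lambda>1$, and equals $\eps$ if $\lambda\le1$. This proves (i), (ii) and (iii), with $C$ equal to $\e^{-c}(1-p_c)/\lambda$, $\e^{-c}$ and $\e^{-c}\lambda^{-1/(1-\lambda)}$ respectively.
\end{proof}

\begin{remark}
The integral $I(\eps)$ in \eqref{eq:stieltjes} satisfies $|I^{(k)}(\eps)|\le k!\,\eps^{-k}I(\eps)$. For $\lambda\in[1,\e)$, all derivatives of $p\mapsto F_\infty(p,\lambda)$ thus tend to $0$ as $p\uparrow p_c$, and the transition is of infinite order in the literal sense. For the discrete model, such a result is due to Chen \cite{Chen}.
\end{remark}

\section{The unpinned phase and the constructions of the model}\label{sec:complements}

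We now return to \eqref{eq:energy} and \eqref{eq:mild}, which yield Theorems~\ref{thm:unpinned} and~\ref{thm:constructions} respectively.

\begin{proof}[Proof of Theorem~\ref{thm:unpinned}]
Here $\eps\le0$ and $V=\varphi$. We have seen that $u_t$ increases, stays negative, and solves $u'=\e^{-u}(\varphi(u)+\eps)$. It therefore converges to the root $u_\infty\le0$ of $\varphi+\eps$. For $\lambda_\infty=\e^{-u_\infty}$, this is the equation in the statement.

If $\eps<0$, then by \eqref{eq:mu}
\[
\log\frac{m_t\,\e^{(\lambda_\infty-1)t}}{m_0}=-\int_0^t(\lambda_s-\lambda_\infty)\,\diff s=-\int_{u_0}^{u_t}\frac{1-\e^{u-u_\infty}}{\varphi(u)+\eps}\,\diff u .
\]
The last integrand is bounded because $\varphi'(u_\infty)\ne0$, which proves (i).

If $\eps=0$, then $u_t\to0$ and $(1/u_t)'=-\e^{-u_t}\varphi(u_t)/u_t^2\to-1/2$. Hence $u_t\sim-2/t$ and
\begin{equation}\label{eq:critical}
\lambda_t-1\sim2/t,\qquad q_t\sim m_t=\varphi(u_t)\sim2/t^2 .
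\end{equation}
As $\mu_t$ conditioned on $(0,\infty)$ is exponential with parameter $\lambda_t$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constructions}]
Let $\bar\mu_t$ be the law of $Y_t$. Conditioning on the first branching time shows that $(\bar\mu_t)$ satisfies \eqref{eq:mild}.

Given a measurable family $\nu=(\nu_s)$ of laws on $\R_+$, replace $Q_s$ in \eqref{eq:sde} by the quantile function of $\nu_s$. The resulting equation has a pathwise unique solution $X^\nu$, built from one atom of $\Pi$ to the next. Conditioning on the last atom before time $t$, we find that its laws $\sigma_t$ satisfy
\begin{equation}\label{eq:linear}
\sigma_t(x,\infty)=\e^{-t}\mu_0(x+t,\infty)+\int_0^t\e^{s-t}(\sigma_s*\nu_s)(x+t-s,\infty)\,\diff s .
\end{equation}
For $\nu=\bar\mu$, the Gronwall argument of Lemma~\ref{lem:unique} gives $\sigma=\bar\mu$, so $X^{\bar\mu}$ solves \eqref{eq:sde}. Conversely, any solution of \eqref{eq:sde} is of the form $X^\nu$ with $\nu=\sigma$. Then \eqref{eq:linear} is \eqref{eq:mild}, so $\nu=\bar\mu$.

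Finally, $X$ is continuous in probability, and taking expectations in the change of variables formula for $f(X_t)$ gives \eqref{eq:weak}. So $(\bar\mu_t)$ is a DR model, and it is unique by Lemma~\ref{lem:unique}.
\end{proof}

\section{The critical red tree}\label{sec:red}

In this section $p=p_c<1$, and we set $\varrho_t\coloneqq q_t\lambda_t$. By Lemma~\ref{lem:exp} and Theorem~\ref{thm:constructions}, $Y_t$ has density $w_t(x)=\varrho_t\e^{-\lambda_tx}$ on $(0,\infty)$. By \eqref{eq:ode} and \eqref{eq:critical},
\begin{equation}\label{eq:rho}
\lambda_t'=-\varrho_t,\qquad(\log\varrho_t)'=1-2q_t-\lambda_t,\qquad\varrho_t\sim2/t^2 .
\end{equation}

\subsection{Law and scaling limit}

\begin{lemma}\label{lem:red}
Given $Y_t=x>0$, the red tree starts with one particle of mass $x$. Masses grow at unit speed and, independently of the others, a particle of mass $y$ at height $s$ splits at rate $\varrho_{t-s}\,y$, its mass being divided uniformly.
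\end{lemma}

\begin{proof}
Let $x>0$ and $0<y<x+r$. We have $Y_t=x$, with a first split at height $r$ into masses $y$ and $x+r-y$, exactly when some branch point at height $r$ receives these two amounts, while the subtrees grafted on its ancestral line deliver nothing. Summing over the $2^n$ possible lines with $n$ grafts, the joint density of $(x,r,y)$ is $A(r)\,w_{t-r}(y)\,w_{t-r}(x+r-y)=\varrho_{t-r}\,A(r)\,w_{t-r}(x+r)$, where
\[
A(r)=\e^{-r}\sum_{n\ge0}\frac{2^n}{n!}\left(\int_0^r(1-q_{t-s})\,\diff s\right)^n=\exp\left(\int_0^r(1-2q_{t-s})\,\diff s\right).
\]
By \eqref{eq:rho}, the logarithmic derivative in $r$ of $A(r)w_{t-r}(x+r)$ is $-\varrho_{t-r}(x+r)$. Dividing by $w_t(x)$, the conditional density of $(r,y)$ is therefore $\varrho_{t-r}\exp(-\int_0^r\varrho_{t-s}(x+s)\,\diff s)$, as claimed. By the branching property of the Yule tree, given $(x,r,y)$, the two subtrees are independent painted trees of height $t-r$ conditioned on the amounts they deliver. We conclude by iteration.
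\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}(i)]
After rescaling, the initial mass is exponential with parameter $t\lambda_t$, and the splitting rate per unit mass is $t^2\varrho_{t(1-s)}$. The latter tends to $2/(1-s)^2$, locally uniformly on $[0,1)$. Build all the rescaled systems and the limiting one from the same exponential and uniform variables, so that the initial mass tends to $0$ and each particle splits when its integrated rate reaches its exponential variable. In the limit, this integrated rate is continuous and strictly increasing, and diverges at time $1$. By induction on the generation, all splitting times and masses converge almost surely. Finally, the limiting rates are bounded on $[0,1-\eta]$, so the limit has finitely many splits there, and almost surely none at time $1-\eta$.
\end{proof}

\subsection{The number of red leaves}

For $h>0$, let $\Theta$ solve
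\[
\Theta''=\varrho\,(1-\e^{-\Theta}),\qquad\Theta(0)=h,\quad\Theta'(0)=0 .
\]
Then $0\le\Theta''\le\varrho$, so $\Theta$ is defined on $\R_+$ and $\Theta,\Theta'\ge0$. As in the limiting system (see \cite{DS}), the number $n_s$ and the total mass $M_s$ of the red particles at height $s$ form a Markov process. Indeed, by Lemma~\ref{lem:red}, $M$ grows at speed $n_s$ and $n$ increases by one at rate $\varrho_{t-s}M_s$. The process $\exp(-n_s\Theta(t-s)-M_s\Theta'(t-s))$ is bounded, and its drift vanishes by the equation for $\Theta$. It is thus a martingale, and
\begin{equation}\label{eq:laplace}
\E\big[\e^{-hN_t}\,\big|\,Y_t>0\big]=\E\big[\e^{-\Theta(t)-Y_t\Theta'(t)}\,\big|\,Y_t>0\big]=\frac{\lambda_t\,\e^{-\Theta(t)}}{\lambda_t+\Theta'(t)} .
\end{equation}
Set $b\coloneqq-\varrho'/(2\varrho)$, so that $b_s=q_s+(\lambda_s-1)/2>0$ and $b_s\sim1/s$. Define
\begin{equation}\label{eq:K}
K\coloneqq\tfrac14\Theta'^2+b\,\Theta'+\tfrac12\varrho\,(1-\e^{-\Theta}).
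\end{equation}
If $\varrho_s$ were exactly $2/s^2$, this would be the first integral underlying the explicit solution used in \cite[Section 5.3]{HMP}. The point is that $K$ is almost conserved for the true $\varrho$.

\begin{lemma}\label{lem:K}
The function $K$ is non-increasing, and there is $\gamma>0$ such that $K(s)/h\to\gamma$ when $h\to0$ and $s\to\infty$ jointly.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:K} gives $K'=(b'+\varrho/2)\Theta'=q'\Theta'$. Since $-2qb\le q'\le0$ and $0\le b\,\Theta'\le K$, we get $-2qK\le K'\le0$. Hence
\[
\exp\left(-2\int_{s_0}^\infty q_r\,\diff r\right)\le\frac{K(s)}{K(s_0)}\le1,\qquad s\ge s_0,
\]
where $q$ is integrable by \eqref{eq:critical}. For fixed $s_0$, the ratio $K(s_0)/h$ has a limit $k(s_0)$ as $h\to0$, by differentiability with respect to the initial condition, and $k(0)=\varrho_0/2>0$. The function $k$ inherits the above inequalities, so it decreases to some $\gamma>0$. The same inequalities, with $s_0$ large, then give the joint limit.
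\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}(ii)]
Fix $\theta>0$. Take $h=\theta/t^2$, and put $\kappa=\sqrt{\gamma\theta}$ and $f_t(r)=\Theta(rt)$ for $r\in[0,1]$. We have $f_t(0)\to0$, and $0\le f_t'(r)\le tK(0)/b_{rt}$ is bounded uniformly in $r$ and $t\ge1$. In particular $\Theta'(t)\to0$, and the family $(f_t)$ is relatively compact in $\mathcal C([0,1])$. Let $f$ be a limit point as $t\to\infty$.

For $r>0$, multiplying \eqref{eq:K} at time $rt$ by $t^2$ shows that $f_t'(r)$ is the larger root of a quadratic equation. Its coefficients converge along the subsequence, because $t^2K(rt)\to\kappa^2$, $tb_{rt}\to1/r$ and $t^2\varrho_{rt}\to2/r^2$. By bounded convergence, $f$ is $\mathcal C^1$ on $(0,1]$, with $f'\ge0$ and
\[
\left(\frac{f'(r)}2+\frac1r\right)^2=\kappa^2+\frac{\e^{-f(r)}}{r^2}.
\]
In other words, $\psi(r)=r\e^{f(r)/2}$ satisfies $\psi'=\sqrt{1+\kappa^2\psi^2}$ and $\psi(0)=0$. Hence $\psi(r)=\sinh(\kappa r)/\kappa$, and \eqref{eq:laplace} yields
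\[
\lim_{t\to\infty}\E\big[\e^{-\theta N_t/t^2}\,\big|\,Y_t>0\big]=\e^{-f(1)}=\left(\frac\kappa{\sinh\kappa}\right)^2 .
\]
By L\'evy's formula \cite[Chapter XI, \S3]{RY}, the right-hand side equals $\E[\exp(-\frac{\kappa^2}2\int_0^1R_s^2\,\diff s)]$. This proves the result with $C=\gamma/2$.
\end{proof}

\end{document}
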